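# The Price of Gradient Noise in Non-Log-Concave Sampling: Matching Upper and Lower Bounds under Bounded Variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study sampling from $\pi\propto\exp(-V)$ on $\mathbb R^d$, where $V$ is $L$-smooth and possibly non-convex, using unbiased gradient estimates of variance $\sigma^2$. From an initial KL divergence $K_0$, we reach relative Fisher information $\varepsilon$ with $\widetilde O((\sigma^2+Ld)\sqrt L\,K_0/\varepsilon^{3/2})$ queries. We prove that in high dimension every algorithm needs $\widetilde\Omega(\sigma^2\sqrt L\,K_0/\varepsilon^{3/2})$. So when noise dominates, the optimal exponent is $3/2$, against $2$ for stationary points in optimization. Under a log-Sobolev inequality with condition number $\kappa$, the corresponding complexity for total variation error $\delta$ is $\widetilde\Theta(\kappa^{3/2}\sigma^2/(L\delta))$. The lower bounds let the law of the noise depend on the past. They also hold for independent noise in explicit parameter ranges, which include all $\delta\le\kappa^{-1/2}$.

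## 1 Introduction

Suppose that we wish to sample from $\pi\propto\exp(-V)$ on $\mathbb R^d$, but each query returns only a noisy estimate of $\nabla V$. This is the usual situation in large-scale Bayesian computation. The standard approach [WT11] is to insert the estimates into a discretization of the Langevin diffusion
$$dz_t=-\nabla V(z_t)\,dt+\sqrt2\,dB_t .$$
We ask how many estimates are needed when $V$ is non-convex and the noise has only a finite variance.

Without further assumptions, global accuracy is intractable. The Langevin diffusion is the Wasserstein gradient flow of $\mathsf{KL}(\cdot\|\pi)$ [JKO98], and [BCE+22] proposed to seek an approximate stationary point of this functional, meaning a law $\mu$ with
$$\mathsf{FI}(\mu\|\pi):=\mathbb E_\mu\big[|\nabla\ln(\mu/\pi)|^2\big]\le\varepsilon .$$
With exact gradients, the optimal dependence on the accuracy is now known to be $\varepsilon^{-1+o(1)}$ [CGLL23, CW26, CCRZ26], as in optimization.

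With noisy gradients, optimization again suggests an answer. Finding $x$ with $|\nabla V(x)|^2\le\varepsilon$ from an initial gap $\Delta$ takes $\Theta(\sigma^2L\Delta/\varepsilon^2)$ queries when noise dominates [GL13, ACD+23]. For sampling, [BCE+22, Section 6.1] with mini-batching gives $O(\sigma^2L^2dK_0/\varepsilon^3)$. Fisher information bounds under other noise models appear in [DNR23, STSH26, SKF+26]. To our knowledge, no lower bound in this framework has captured the cost of noise.

More is known under isoperimetry. Stochastic proximal samplers were analyzed in [HZM+24, CCDR26]. The latter work shows that sub-exponential noise permits complexity linear in the condition number and polylogarithmic in the total variation error $\delta$, whereas bounded variance forces the rate $1/\delta$. For strongly log-concave targets in fixed dimension, [OW26] determines the joint dependence on all parameters.

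We show that the analogy with optimization gives the wrong answer. The cost of noise is $\sigma^2\sqrt L\,K_0/\varepsilon^{3/2}$, up to logarithms, which is smaller than the optimization rate by a factor of $\sqrt{L/\varepsilon}$.

### 1.1 Paper organization and contributions

Section 2 explains the exponent, and Section 3 fixes the oracle model. Our results follow.

- We give an algorithm whose noise term has no polynomial dependence on the dimension (Theorem 1). It needs no higher moments of the noise and no smoothness of the Hessian.
- We prove a matching lower bound for all algorithms in high dimension (Theorem 2).
- We obtain matching bounds under a log-Sobolev inequality (Theorem 4). Bounded variance raises the exponent of the condition number from $1$ to $3/2$.

The bounds match when noise dominates, which means $\sigma^2\gtrsim Ld$ if only the total variance is constrained. For independent noise, the lower bounds cover only part of the parameter range. Section 6 lists what remains open, and the proofs are in the appendices.

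## 2 Interpretation of the exponent 3/2

This section is informal, and no proof depends on it. Take $L=K_0=1$ and ignore logarithms.

The diffusion reaches Fisher information $\varepsilon$ in time $1/\varepsilon$. With $B$ queries per unit time, gradient noise displaces it by a centered vector of variance $v=\sigma^2/B$ per unit time. An optimizer pays $v$ in squared gradient norm. A sampler is judged by its law, and a centered displacement changes a smooth density by only $O(v)$, so the cost in Fisher information is $v^2$. Hence $B=\sigma^2/\sqrt\varepsilon$ should suffice.

This second-order effect is familiar from weak error expansions [VZT16]. Without clipping, it can fail under a bare variance bound [PW26]. We must also obtain it for the *gradient* of the density, with no control on $\nabla^3V$.

For the converse, consider $1/\varepsilon$ double-well coordinates, each of which is on its barrier with probability $\varepsilon$. Tilt each one by $\pm\sqrt\varepsilon$, with a hidden sign.

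1. Ignoring the tilts costs Fisher information of order $\varepsilon$.
2. To reproduce a bias of $\sqrt\varepsilon$ in each coordinate, an algorithm must learn a $\sqrt\varepsilon$ fraction of the signs, that is, $\varepsilon^{-1/2}$ of them.
3. A tilt affects the gradient only on the barrier. An unbiased oracle can withhold it except with probability $\varepsilon/\sigma^2$.

If each query exposes only $O(1)$ unknown tilts, the total cost is $\sigma^2/\varepsilon^{3/2}$. To enforce this, we hide the tilted coordinates among many untilted ones, and we switch the tilts off when too many coordinates are on their barriers.

## 3 Preliminaries

The letters $c,C$ and the symbol $\lesssim$ denote universal constants. We identify measures with their densities. We use freely that $\mathsf{FI}(\cdot\|\pi)$ is convex. A *log-Sobolev inequality* (LSI) with constant $1/\alpha$ means $\mathsf{KL}(\cdot\|\pi)\le\mathsf{FI}(\cdot\|\pi)/(2\alpha)$.

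**Assumption 1.** The potential $V$ is $C^2$, its gradient is $L$-Lipschitz, and $\int e^{-V}<\infty$. The algorithm may draw from a law $\mu_0$ with $\mathsf{KL}(\mu_0\|\pi)\le K_0$.

**Assumption 2.** A query at $x$ returns a vector $g$. Conditionally on $x$ and the entire past, $g$ has mean $\nabla V(x)$ and a covariance $\Sigma$ with
$$\operatorname{tr}\Sigma\le\sigma^2,\qquad\|\Sigma\|_{\rm op}\le\tau^2\qquad(0<\tau\le\sigma).$$

The choice $\tau=\sigma$ is the usual bounded-variance assumption of stochastic approximation. We call the oracle *memoryless* if the conditional law of $g$ depends only on $x$. This is the independent-noise model of [BCE+22].

Algorithms know the parameters, may be randomized and adaptive, and do not receive function values. An algorithm *uses $N$ queries* if it never makes more than $N$. The law of its output includes the randomness of the oracle. We put
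$$\Lambda:=\sqrt{(\sigma^2+Ld)(\tau^2+Ld)} .$$
Rescaling space multiplies $L,\varepsilon,\sigma^2,\tau^2,\Lambda,\alpha$ by a common factor, so we may normalize $L$ as convenient.

## 4 Main result

**Theorem 1.** *Let $0<\varepsilon\le L$ and $K_0\ge\varepsilon/L$. Under Assumptions 1 and 2, the algorithm below outputs a sample whose law satisfies $\mathsf{FI}(\mu\|\pi)\le\varepsilon$, using*
$$N\lesssim\frac{\Lambda\sqrt L\,K_0}{\varepsilon^{3/2}}\,\ln^5\frac{e\Lambda(1+K_0)}{\varepsilon}\quad\text{queries.}$$

**Theorem 2.** *Let $0<\varepsilon\le L$, $K_0\ge C\varepsilon/L$, $\lambda:=L(1+K_0)/\varepsilon$ and $d\ge(\lambda\sigma/\tau)^C$. Any algorithm that guarantees $\mathsf{FI}(\mu\|\pi)\le\varepsilon$ under Assumptions 1 and 2 uses*
$$N\ge\frac{c\,\sigma\tau\sqrt L\,K_0}{\varepsilon^{3/2}\ln\lambda}\quad\text{queries.}$$
*If $\sigma^2/\tau^2\ge K_0^2L/\varepsilon$, this holds even for algorithms that are only required to succeed against memoryless oracles.*

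**Remark.** When $\tau^2\gtrsim Ld$ we have $\Lambda\asymp\sigma\tau$, so the bounds agree up to logarithms. The last clause covers independent noise of large effective rank. It also covers $\tau=\sigma$ when $K_0\le\sqrt{\varepsilon/L}$. Thus, even for independent noise, no dimension-free bound that is linear in $K_0$ over the whole range can have an exponent below $3/2$.

We now describe the algorithm, normalizing $L=1/2$. Its outer loop is the proximal sampler [LST21, CCSW22], which [CW26] first used for Fisher information guarantees. Start from $x_0\sim\mu_0$. Draw $y_k\sim\mathsf N(x_k,I)$, and then draw $x_{k+1}$ approximately from $\pi_{y_k}$, where
$$\pi_y\propto\exp(-W),\qquad W:=V+\tfrac12|\cdot-y|^2,\qquad\tfrac12I\preceq\nabla^2W\preceq\tfrac32I .$$
After $n$ steps, output one of $x_1,\dots,x_n$ uniformly at random.

The inner sampler takes $y$, an accuracy $\eta\in(0,1/2]$ and an integer $p\ge C\ln(e\Lambda/\eta)$. Set
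$$R:=C\sqrt{d+p},\quad h:=\frac{c\sqrt\eta}{p^4\Lambda},\quad T:=4p,\quad J:=3p,\quad s_j:=2^{-j},\quad t_j:=T-s_j,\quad t_{-1}:=0 .$$
The constants in $R$, $h$ and $p$ are chosen in this order. Let $\Pi$ be the projection onto the ball $B(0,R)$.

1. **Centering.** Let $m:=2p+1$. Starting at $y$, iterate $x\mapsto y-\hat g(x)$ for $m$ steps, and call the result $\hat x$. To compute $\hat g(x)$, form $m$ batch means of $\lceil C\sigma^2/R^2\rceil$ queries each. Select the one for which a ball centered at it and containing a majority of the batch means has the smallest radius [HS16].
2. **Diffusion.** Run $dX_t=(-X_t+D_t)\,dt+\sqrt2\,dB_t$ on $[0,T]$ from $X_0=0$, with $D\equiv0$ initially. During *stage* $j\in\{0,\dots,J\}$, which is the interval $[t_{j-1},t_j)$, a Poisson clock rings at rate $1/(h\sqrt{s_j})$. At a ring at time $t$, query $\hat x+\Pi X_t$ to obtain $g$, and set
$$G:=g+\hat x-y,\qquad Z:=-h\sqrt{s_j}\;G\;\mathbf 1\Big\{|G|\le\frac1{2h\sqrt p}\Big\},\qquad w:=p|Z|^2\le\frac{s_j}4 .$$
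If $Z\ne0$, add the *pulse* $(Z/w)\mathbf 1_{[t,t+w)}$ to $D$. Ignore all rings after the first $\lceil42p/h\rceil$.
3. **Smoothing.** Return a draw from $\mathsf N\big(\hat x+\Pi X_T,\ \frac{\eta}{28d}I\big)$.

Step 2 can be simulated exactly because $D$ is piecewise constant. Spreading each update over a time window turns its effect into an explicit Girsanov factor. The shrinking step sizes control the gradient of the final density. Step 3 follows [CGLL23, CW26].

**Proposition 3.** *The inner sampler uses $O(p^5\Lambda/\sqrt\eta)$ queries. Conditionally on the past, its output law $\hat\pi_y$ satisfies*
$$\mathsf{FI}(\hat\pi_y\|\pi_y)\le\eta+e^{-p}|\nabla V(y)|^2 .$$

## 5 Applications

### 5.1 Optimal sampling under a log-Sobolev inequality

**Theorem 4.** *In addition to Assumptions 1 and 2, suppose that $\pi$ satisfies an LSI with constant $1/\alpha$. Let $\kappa:=L/\alpha$ and $0<\delta\le1$.*

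*(a) The last iterate of the algorithm achieves $\mathsf{KL}(\mu\|\pi)\le\delta^2$ using $\widetilde O\big(\kappa^{3/2}\Lambda/(L\delta)\big)$ queries, with polylogarithmic dependence on $K_0$.*

*(b) Let $\kappa\ge C$, $\delta\le c$ and $d\ge(\kappa\sigma/(\delta\tau))^C$. Even for $K_0=1$, any algorithm that guarantees $\|\mu-\pi\|_{\rm TV}\le\delta$ uses*
$$N\ge\frac{c\,\kappa^{3/2}\sigma\tau}{L\delta\ln(\kappa/\delta)}\quad\text{queries.}$$
*If $\sigma^2/\tau^2\ge\kappa\delta^2$, this holds against memoryless oracles.*

**Remark.** Take the usual model of independent noise with $\tau=\sigma$. For $\delta\le\kappa^{-1/2}$, $\sigma^2\gtrsim Ld$ and high dimension, the complexity is $\widetilde\Theta(\kappa^{3/2}\sigma^2/(L\delta))$. This exceeds by $\sqrt\kappa$ the noise term $\sigma^2/(\alpha\delta)$ that is optimal for strongly log-concave targets in fixed dimension [OW26]. For $\kappa=O(1)$, part (a) attains that noise term in every dimension, up to logarithms.

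### 5.2 Sampling under a Poincaré inequality

A Poincaré inequality with constant $C_{\sf PI}$ implies $\|\mu-\pi\|_{\rm TV}^2\le4C_{\sf PI}\,\mathsf{FI}(\mu\|\pi)$ [GLWY09, Theorem 3.1]. Theorem 1 therefore gives the following.

**Corollary 5.** *Under Assumptions 1 and 2, a Poincaré inequality and $K_0\ge1$, total variation error $\delta\le1$ is achieved using $\widetilde O(\Lambda\sqrt L\,C_{\sf PI}^{3/2}K_0/\delta^3)$ queries.*

## 6 Conclusion and open questions

We have determined, up to logarithms, the cost of finite-variance gradient noise in high-dimensional sampling when noise dominates, both for first-order stationarity and under an LSI. Three questions remain.

1. (Independent noise) Does Theorem 2 hold for memoryless oracles when $\tau=\sigma$ and $K_0\ge1$? Our construction fails there, since an algorithm can place many known tilts on their barriers and exhaust the oracle's variance budget.
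2. (Small noise) Can the term $Ld$ in $\Lambda$ be replaced by an additive cost equal to the exact-gradient complexity?
3. (Other regimes) Our lower bounds need polynomially large dimension and a fixed query budget. What happens in moderate dimension, or when only the expected number of queries is bounded?

## A Proofs of the upper bounds

Throughout, $L=1/2$. Since $\operatorname{tr}\Sigma\le d\|\Sigma\|_{\rm op}$, we may assume $\sigma^2\le d\tau^2$. Then $\sigma^2/d\le\Lambda$, which gives the query count in Proposition 3.

### A.1 The outer loop

We first deduce the upper bounds from Proposition 3. The next lemma is an inexact version of the backward-step estimate in [CW26]. Let $\mu_k$ be the law of $x_k$, and put $\mathcal K_k:=\mathsf{KL}(\mu_k\|\pi)$.

**Lemma 6.** *With $p=\lceil C\ln(e\Lambda n(1+K_0)/\eta)\rceil$, we have for all $k<n$*
$$\mathcal K_{k+1}+\tfrac14\mathsf{FI}(\mu_{k+1}\|\pi)\le\mathcal K_k+3\eta .$$

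**Proof.** Write $\hat\pi_y$ for the law of $x_{k+1}$ given $y_k=y$. By convexity, it satisfies the bound of Proposition 3. Put
$$e_k:=\mathbb E\,\mathsf{FI}(\hat\pi_{y_k}\|\pi_{y_k}),\qquad b_k:=\mathbb E\,\mathsf{KL}\big(\operatorname{law}(y_k\mid x_{k+1})\,\big\|\,\mathsf N(x_{k+1},I)\big).$$
Expand the KL divergence of the law of $(x_{k+1},y_k)$ relative to $\pi(dx)\,\mathsf N(x,I)(dy)$ by the chain rule, in both orders. Data processing and the LSI for $\pi_y$ give $\mathcal K_{k+1}+b_k\le\mathcal K_k+e_k$.

Differentiating the mixture $\mu_{k+1}=\mathbb E\hat\pi_{y_k}$ gives
$$\nabla\ln\frac{\mu_{k+1}}{\pi}(x)=\mathbb E\Big[\nabla\ln\frac{\hat\pi_{y_k}}{\pi_{y_k}}(x)+y_k-x\ \Big|\ x_{k+1}=x\Big].$$
Any law $\nu$ satisfies $|\operatorname{mean}(\nu)-x|^2\le2\,\mathsf{KL}(\nu\|\mathsf N(x,I))$. Hence $\mathsf{FI}(\mu_{k+1}\|\pi)\le2e_k+4b_k$, and
$$\mathcal K_{k+1}+\tfrac14\mathsf{FI}(\mu_{k+1}\|\pi)\le\mathcal K_k+\tfrac32e_k .$$

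It remains to show $e_k\le2\eta$. Integrating the inequality $V(x-v)\le V(x)-\langle v,\nabla V(x)\rangle+|v|^2/4$ gives the standard bound $\mathbb E_\pi e^{\langle v,\nabla V\rangle}\le e^{|v|^2/4}$. Averaging over $v\sim\mathsf N(0,I)$ yields $\mathbb E_\pi e^{|\nabla V|^2/2}\le2^{d/2}$. By the Donsker–Varadhan inequality, $\mathbb E|\nabla V(x_k)|^2\le2\mathcal K_k+d\ln2$. Therefore $e_k\le\eta+e^{-p}(4\mathcal K_k+2d)$. Induction gives $\mathcal K_k\le K_0+3\eta k$ and $e_k\le2\eta$. ∎

**Proof of Theorem 1.** Take $\eta=\varepsilon/24$ and $n=\lceil8K_0/\varepsilon\rceil$. Summing Lemma 6 and using convexity gives $\mathsf{FI}(\mu\|\pi)\le4K_0/n+12\eta\le\varepsilon$. ∎

**Proof of Theorem 4(a).** Lemma 6 and the LSI give $(1+\frac1{4\kappa})\mathcal K_{k+1}\le\mathcal K_k+3\eta$. Take $\eta=\delta^2/(24\kappa)$ and $n=\lceil5\kappa\ln(2+2K_0/\delta^2)\rceil$. ∎

### A.2 Centering

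Let $x_\star$ be the mode of $\pi_y$, let $\varrho:=|\hat x-x_\star|$, and let $s_\star:=\eta/(28d)$.

If a majority of the batch means lie within $u/3$ of $\nabla V(x)$, then $|\hat g(x)-\nabla V(x)|\le u$. Apply Chebyshev's inequality conditionally to each batch, and take a union bound over sets of failing batches. This gives
$$\mathbb P\{|\hat g(x)-\nabla V(x)|>u\}\le\big(R/(1000u)\big)^m .$$
The map $x\mapsto y-\nabla V(x)$ is a $\frac12$-contraction that fixes $x_\star$. So $\varrho$ is at most $2^{1-m}|\nabla V(y)|$ plus twice the largest estimation error. If $\varrho>R/8$, the larger of these two terms exceeds both $R/16$ and $\varrho/2$. Consequently,
$$\mathbb E[\varrho^2;\ \varrho>R/8]\lesssim4^{-m}\big(|\nabla V(y)|^2+R^2\big).$$

The output law is always a mixture of Gaussians $\mathsf N(z,s_\star I)$ with $|z-\hat x|\le R$. On the event $\{\varrho>R/8\}$, its Fisher information is therefore $\lesssim d/s_\star+\varrho^2+R^2\lesssim\varrho^2d/s_\star$. By convexity, this event contributes at most $\eta/2+e^{-p}|\nabla V(y)|^2$.

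It remains to prove the bound $\eta/2$ conditionally on Step 1 when $\varrho\le R/8$. Translate so that $\hat x=0$, and write $\nabla W(x)=x+F_0(x)$. Then $F_0$ is $\frac12$-Lipschitz, $|F_0(0)|\le R/4$, and a query at $X_t$ produces a vector $G$ with mean $F_0(\Pi X_t)$. Gaussian concentration for $\pi_y$ gives
$$\mathbb E_{\pi_y}|x|\le R,\qquad\pi_y\{|x|>R\}+\mathbb E_{\pi_y}(|x|-R)_+^2\le e^{-2p}.\tag{A.1}$$
Let $F$ be a mollification of $F_0\circ\Pi$ within uniform distance $e^{-p}$. It is $\frac12$-Lipschitz, satisfies $|F|\le R$, and has bounded derivatives of all orders.

### A.3 The effect of one pulse

For a deterministic, piecewise constant $D$, consider the *reference dynamics*
$$dX_t=(-X_t-F(X_t)+D_t)\,dt+\sqrt2\,dB_t,$$
with transition operators $Q_{t,t'}$. Fix a terminal time $T'$ and a smooth test function $\phi$ with bounded derivatives and $e^{-p}\le\phi\le1$. Put $\psi_t:=Q_{t,T'}\phi$.

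With $\mathscr L_t$ the generator and $\mathsf A:=I+(\nabla F)^{\mathsf T}$, the backward equation gives
$$(\partial_t+\mathscr L_t)\psi_t=0,\qquad(\partial_t+\mathscr L_t)\nabla\psi_t=\mathsf A\nabla\psi_t,\qquad\|\mathsf A\|_{\rm op}\le\tfrac32.\tag{A.2}$$
Let $p':=p/(p-1)$. A random variable $\omega$ with values in $[e^{-p},1]$ satisfies
$$\|\omega\|_{L^{p'}}\le(\mathbb E\omega)^{1-1/p}\le e\,\mathbb E\omega.\tag{A.3}$$

**Lemma 7.** *If $0<s\le1$ and $T'-t\ge s/4$, then, uniformly in $D$,*
$$|\nabla\psi_t|\lesssim\sqrt{p/s}\;\psi_t,\qquad\|\nabla^2\psi_t\|_{\rm HS}\lesssim(p/s)\,\psi_t .$$

**Proof.** The Jacobian $\mathsf J$ of the stochastic flow has operator norm at most $1$. For bounded vector-valued $f$, the Bismut–Elworthy–Li formula [EL94] reads
$$\nabla Q_{t,t+u}f=\mathbb E[f(X_{t+u})\otimes M],\qquad M:=\frac1{\sqrt2\,u}\int_t^{t+u}\mathsf J^{\mathsf T}dB .$$
For any matrix $H$, Burkholder's inequality gives $\|HM\|_{L^p}\lesssim\sqrt{p/u}\,\|H\|_{\rm HS}$. Suppose that $|f|\le\omega$ for a function $\omega$ with values in $[e^{-p},1]$. Duality, Hölder's inequality and (A.3) then give
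$$\|\nabla Q_{t,t+u}f\|_{\rm HS}\lesssim\sqrt{p/u}\;Q_{t,t+u}\omega.\tag{A.4}$$
Taking $f=\omega=\psi_{t'+s/8}$ proves the gradient bound at every time $t'\le t+s/8$. By (A.2),
$$\nabla\psi_t=Q_{t,t+s/8}\nabla\psi_{t+s/8}-\int_0^{s/8}Q_{t,t+u}(\mathsf A\nabla\psi_{t+u})\,du .$$
Apply (A.4) to each term, using the gradient bound. The Hessian bound follows because $u^{-1/2}$ is integrable. ∎

**Lemma 8.** *Let $0<s\le1$ and $T'-t\ge s/2$. Let $Z$ be a random vector with $w:=p|Z|^2\le s/4$, $\|\mathbb EZZ^{\mathsf T}\|_{\rm op}\le v_1$ and $\mathbb E|Z|^2\le v_2$. Define $\psi^Z$ as $\psi$, with $(Z/w)\mathbf 1_{[t,t+w)}$ added to $D$. Then*
$$\big|\mathbb E_Z\psi_t^Z-\psi_t-\langle\mathbb EZ,\nabla\psi_t\rangle\big|\lesssim\frac ps\sqrt{v_1v_2}\,\ln\Big(e+\frac s{v_2}\Big)\,\psi_t .$$

**Proof.** Shift time so that $t=0$, and fix the starting point $x$. Let $\mathbb E^Z$ denote expectation for the dynamics with the pulse. Then $\psi_0^Z(x)=\mathbb E^Z\psi_w(X_w)$. Taylor's formula for $u\mapsto\mathbb E^Z\psi_u(X_u)$, together with (A.2), gives
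$$\psi^Z_0-\psi_0-\langle Z,\nabla\psi_0\rangle=\int_0^w\Big(1-\frac uw\Big)\mathbb E^Z\Big[\langle Z,\mathsf A\nabla\psi_u\rangle+\frac{\langle ZZ^{\mathsf T},\nabla^2\psi_u\rangle}{w}\Big](X_u)\,du .$$

By Girsanov's theorem, at time $u\le w$ we may replace $\mathbb E^Z$ by the reference expectation with weight
$$\mathcal E_u(Z)=\exp\big(\langle a_Z,B_u/\sqrt u\rangle-|a_Z|^2/2\big),\qquad a_Z:=\sqrt{u/2}\;Z/w,\qquad|a_Z|^2\le\frac1{2p}.$$
Put $c_u:=(1-u/w)_+$, with $c_u=0$ if $Z=0$, and define
$$\Theta^1_u:=\mathbb E_Z[c_uZ\,\mathcal E_u(Z)],\qquad\Theta^2_u:=\mathbb E_Z[c_uZZ^{\mathsf T}\mathcal E_u(Z)/w].$$
By Hölder's inequality, Lemma 7 and (A.3), the quantity to be bounded is at most
$$C\psi_0(x)\int_0^{s/4}\Big(\sqrt{p/s}\,\|\Theta^1_u\|_{L^p}+(p/s)\,\|\Theta_u^2\|_{L^p}\Big)du,\tag{A.5}$$
where matrices carry the Hilbert–Schmidt norm.

The Ornstein–Uhlenbeck operator with correlation $r$ maps $e^{\langle a,\cdot\rangle-|a|^2/2}$ to the same function with $ra$ in place of $a$. For $r^2=1/(p-1)$, it is a contraction from $L^2$ to $L^p$ by Nelson's theorem [BGL14, Section 5.2]. Since it is a positive operator, this also holds for Hilbert-valued functions. So, with $Z'$ an independent copy of $Z$, any bounded Hilbert-valued $f$ that vanishes on $\{w\le u\}$ satisfies
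$$\|\mathbb E_Z[f(Z)\mathcal E_u(Z)]\|_{L^p}^2\le\mathbb E\big[\langle f(Z),f(Z')\rangle\,e^{(p-1)\langle a_Z,a_{Z'}\rangle}\big].$$
The exponent lies in $[-\frac12,\frac12]$. Let $M_u:=\mathbb E[ZZ^{\mathsf T}\mathbf 1\{w>u\}/w]$, so that
$$\|M_u\|_{\rm HS}^2=\mathbb E\big[\langle Z,Z'\rangle^2\,\mathbf 1\{w,w'>u\}/(ww')\big].$$
Using $e^z\le2$ and $|e^z-1|\le2|z|$ for $|z|\le\frac12$, we obtain
$$\|\Theta_u^2\|_{L^p}\lesssim\|M_u\|_{\rm HS},\qquad\|\Theta^1_u\|_{L^p}\le|\mathbb Ec_uZ|+\sqrt{pu}\,\|M_u\|_{\rm HS}.$$

Now $\|M_u\|_{\rm op}\le v_1/u$ and $\operatorname{tr}M_u=\mathbb P(w>u)/p\le\min\{1/p,v_2/u\}$. Therefore
$$\|M_u\|_{\rm HS}^2\le\frac{v_1}u\min\Big\{\frac1p,\frac{v_2}u\Big\},\qquad|\mathbb Ec_uZ|^2\le v_1\,\mathbb P(w>u)\le\frac{pv_1v_2}u .$$
Insert these bounds into (A.5), splitting the second integral at $u=pv_2$. ∎

### A.4 From total variation to Fisher information

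**Lemma 9.** *Let $\nu$ be a probability measure on $B(0,R)$. Suppose that $\frac12\le f\le\frac32$, that $|\nabla\ln f|\le a$, and that $\nu-f\pi_y$ has total variation mass at most $\beta\le1$. Then, for $s\le1$,*
$$\mathsf{FI}\big(\nu*\mathsf N(0,sI)\,\|\,\pi_y\big)\le3a^2+7sd+CR^2\beta^{1/3}/s .$$

**Proof.** Let $\xi$ be a standard Gaussian, $Y:=X+\sqrt s\,\xi$, and $S:=\nabla W(Y)-\xi/\sqrt s$. Whether $X$ is distributed according to $\nu$ or $f\pi_y$, the integral of $|S|^4$ is at most $K^4$, where $K:=CR/\sqrt s$.

The relative score of $\nu*\mathsf N(0,sI)$ is $v(Y)=\mathbb E_\nu[S\mid Y]$. Put $\bar v:=v\mathbf 1\{|v|\le M\}$ and
$$\mathcal I:=\mathbb E_\nu|\bar v(Y)|^2=\mathbb E_\nu\langle\bar v(Y),S\rangle .$$
The Fisher information is at most $\mathcal I+K^4/M^2$.

Replacing $\nu$ by $f\pi_y$ changes the last expectation by at most $CMK\sqrt\beta$. Under $f\pi_y$, integration by parts lets us replace $S$ by $\nabla\ln f(X)+\nabla W(Y)-\nabla W(X)$. The Cauchy–Schwarz inequality then gives
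$$\mathcal I\le\sqrt{\mathcal I+M^2\beta}\,\sqrt{3/2}\,\big(a+\tfrac32\sqrt{sd}\big)+CMK\sqrt\beta .$$
Hence $\mathcal I\le3a^2+7sd+M^2\beta+CMK\sqrt\beta$. Take $M=K\beta^{-1/6}$. ∎

### A.5 Proof of Proposition 3

Put $\beta_0:=CRe^{-p}$. The number of rings is Poisson with mean at most $7p/h$. Removing the cap on it changes the output law by at most $e^{-p}$ in total variation, so we analyze the uncapped process.

**1. Comparison with the Langevin diffusion.** Let $P_u$ be the Langevin semigroup of $\pi_y$, and let $Q_u$ be the reference semigroup with $D=0$. We have $|F-F_0|\le e^{-p}+\frac12(|x|-R)_+$. Girsanov's theorem, Pinsker's inequality and (A.1) give
$$\int\|\delta_xP_u-\delta_xQ_u\|_{\rm TV}\,\pi_y(dx)\le\beta_0/2\qquad(u\le T).\tag{A.6}$$
Synchronous coupling contracts the reference dynamics at rate $\frac12$, and the Bismut formula gives $|\nabla Q_1f|\le\|f\|_\infty$. Thus $\|\delta_0Q_u-\pi_yQ_u\|_{\rm TV}\lesssim Re^{-(u-1)/2}$ for $u\ge1$. It follows that
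$$\|\delta_0Q_u-\pi_y\|_{\rm TV}\le\beta_0\qquad(T-1\le u\le T).\tag{A.7}$$

**2. Hybrid processes.** Let $X^{(i)}$ follow the algorithm until time $t_i$, and afterwards follow the reference dynamics with the pulses already issued. For $-1\le i\le j$, let $m_{i,j}$ be its law at time $T'=T-s_j/2$.

Fix $\phi$ as in Section A.3. Let $\Psi_t:=\psi_t(X_t)$, where $X$ is the algorithm and $\psi$ is computed with the pulses issued up to time $t$. Then $\mathbb E\Psi_{t_i}=m_{i,j}(\phi)$. In stage $i\le j$ we have $T'-t\ge s_i/2$. By Itô's formula with jumps, the drift of $\Psi$ is
$$\langle F,\nabla\psi_t\rangle+\frac{\mathbb E_Z\psi_t^Z-\psi_t}{h\sqrt{s_i}},\tag{A.8}$$
evaluated at $X_t$. Here $\mathbb E_Z$ uses the conditional law of the next answer given the past.

Under that law, $\|\mathbb EGG^{\mathsf T}\|_{\rm op}\le\tau^2+R^2$ and $\mathbb E|G|^2\le\sigma^2+R^2$. The geometric mean of these two bounds is $O(p\Lambda)$. The Cauchy–Schwarz and Chebyshev inequalities bound the clipping bias:
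$$\Big|F+\frac{\mathbb EZ}{h\sqrt{s_i}}\Big|\le e^{-p}+\sqrt{\tau^2+R^2}\;\mathbb P\Big\{|G|>\frac1{2h\sqrt p}\Big\}^{1/2}\lesssim p^{3/2}h\Lambda .$$
Apply Lemmas 7 and 8 with $s=s_i$, $v_1=h^2s_i(\tau^2+R^2)$ and $v_2=h^2s_i(\sigma^2+R^2)$. Since $\ln(1/h)\lesssim p$, the absolute value of (A.8) is at most $Cp^3h\Lambda s_i^{-1/2}\Psi_t$. Grönwall's inequality yields
$$\Big|\ln\frac{m_{i,j}(\phi)}{m_{i-1,j}(\phi)}\Big|\le\gamma_i:=Cp^3h\Lambda\,\frac{t_i-t_{i-1}}{\sqrt{s_i}}.\tag{A.9}$$
Our choice of $h$ ensures that
$$\sum_{i=0}^J\frac{\gamma_i}{\sqrt{s_i}}\le Cp^3h\Lambda(T+J)\le\frac{\sqrt\eta}{128}.$$

**3. The errors have small densities.** By (A.7) and (A.9), $m_{j-1,j}(\phi)\le2(\pi_y(\phi)+\beta_0)$. Therefore
$$|m_{j,j}(\phi)-m_{j-1,j}(\phi)|\le4\gamma_j\,(\pi_y(\phi)+\beta_0).$$
By approximation, this holds for $\phi=e^{-p}+(1-e^{-p})\mathbf 1_E$ with $E$ any Borel set. Hence
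$$|m_{j,j}(E)-m_{j-1,j}(E)|\le8\gamma_j\pi_y(E)+C\beta_0 .$$
Truncating the density of this difference, we can write $m_{j,j}-m_{j-1,j}=\Delta_j\pi_y+r_j$, where $|\Delta_j|\le8\gamma_j$ and $r_j$ has total variation mass $O(\beta_0)$.

**4. Smoothing the errors.** All pulses from stages up to $j$ end by time $T-3s_j/4$. So
$$\operatorname{law}(X_T^{(j)})-\operatorname{law}(X_T^{(j-1)})=(m_{j,j}-m_{j-1,j})\,Q_{s_j/2}.$$
By (A.6) and reversibility, this equals $(P_{s_j/2}\Delta_j)\pi_y$ up to mass $O(\beta_0)$.

The law of $X^{(-1)}_T$ is within $\beta_0$ of $\pi_y$ by (A.7). The law of $X_T^{(J)}$ is within $R\sqrt{s_J}\le\beta_0$ of the law of $X_T$ by Girsanov's theorem. Summing over $j$ and using (A.1), the law of $\Pi X_T$ equals $f\pi_y$ up to mass $O(p\beta_0)$, where
$$f:=1+\sum_{j=0}^JP_{s_j/2}\Delta_j .$$
Log-concavity gives $|\nabla P_u\Delta|\le\|\Delta\|_\infty/\sqrt{2u}$ [BGL14, Section 4.7]. Thus $|f-1|\le\frac12$ and $|\nabla\ln f|\le\sqrt\eta/8$ everywhere.

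Lemma 9 with $s=s_\star$ now bounds the Fisher information by
$$\frac{3\eta}{64}+\frac\eta4+\frac{CR^2(p\beta_0)^{1/3}}{s_\star}\le\frac\eta2,$$
since $p\ge C\ln(e\Lambda/\eta)$. Together with Section A.2, this proves the proposition. ∎

## B Proofs of the lower bounds

Both lower bounds come from one family of targets. The device of revealing a small signal only on a rare event is taken from [ACD+23, CCDR26].

**Proposition 10.** *There are universal constants $c_0,C_0$ with the following property. Let $0<\rho\le c_0$ and $0<a\le\frac12$, and suppose that*
$$A:=\rho\ell\ge\max\{\sigma^2/\tau^2,\ C_0\ln(\ell/a)\},\qquad d\ge(\ell/a)^5 .$$
*Then there are a law $\mu_0$ and a finite family of targets, with oracles satisfying Assumption 2, such that:*

*(i) Each target $\pi$ has a $C_0\ln(1/\rho)$-smooth potential, satisfies an LSI with constant $C_0/\rho$, and has $\mathsf{KL}(\mu_0\|\pi)\le2a^2\ell$.*

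*(ii) For any algorithm using $N\le c_0\sigma^2/(a\rho A)$ queries, some target has $\mathsf{KL}(\mu\|\pi)>c_0a^2\ell$. If $a^2\ell\le1$, some target has $\|\mu-\pi\|_{\rm TV}>c_0a\sqrt\ell$.*

*(iii) If $a\le\rho$, the oracles can be taken memoryless.*

Since $A\ge1$, we have $\ell\ge1/\rho\ge1/c_0$. We may therefore treat $\ell$ as large.

### B.1 The targets

Fix a smooth odd function $\varphi:\mathbb R\to[-1,1]$ equal to $1$ on $[1,\infty)$. Fix a smooth even function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and $0$ outside $[-2,2]$. Put
$$U(t):=\frac{t^2}2+\ln(1/\rho)\,\zeta(t/2),\qquad\nu_s\propto e^{-U-as\varphi}\quad(s\in\{-1,0,1\}).$$
Then $\nu_s([-2,2])\le C_*\rho$ for a universal $C_*\ge1$. By the Holley–Stroock perturbation theorem [BGL14, Section 5.1], each $\nu_s$ satisfies an LSI with constant $e/\rho$.

Let $k:=2C_*\rho d$, so that $k\ge(\ell/a)^4$. For $\theta\in\{-1,0,1\}^d$, define
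$$m(x):=\sum_i\zeta(x_i)^2,\qquad\chi(x):=\zeta\big(m(x)/k\big),\qquad S_\theta(x):=\sum_i\theta_i\varphi(x_i),$$
$$V_\theta(x):=\sum_iU(x_i)+a\chi(x)S_\theta(x),\qquad\pi_\theta\propto e^{-V_\theta},\qquad\bar\pi_\theta:=\bigotimes_i\nu_{\theta_i}.$$
Call $\theta$ *regular* if its support size $\|\theta\|_0$ lies in $[\ell/2,2\ell]$. The family consists of the $\pi_\theta$ with $\theta$ regular, and $\mu_0:=\bar\pi_0$.

**Proof of (i).** Since $|\nabla m|^2\lesssim m$ and $\|\nabla^2m\|_{\rm op}\lesssim1$, we have $|\nabla\chi|\lesssim k^{-1/2}$ and $\|\nabla^2\chi\|_{\rm op}\lesssim1/k$. Also, $|S_\theta|\le2\ell$, $|\nabla S_\theta|\lesssim\sqrt\ell$ and $\|\nabla^2S_\theta\|_{\rm op}\lesssim1$. The smoothness bound follows.

Write $\pi_\theta=e^H\bar\pi_\theta/\mathcal Z$ with $H:=a(1-\chi)S_\theta$. Both $H$ and $\nabla H$ vanish outside $E:=\{m>k\}$, and they satisfy $|H|\le\ell$ and $|\nabla H|^2\lesssim\ell$. Chernoff's bound gives $\bar\pi_\theta(E)\le e^{-k/6}$. Hence $|\ln\mathcal Z|\lesssim1/k$, and every law $\mu$ satisfies
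$$\mu(E)\le\frac6k\big(\mathsf{KL}(\mu\|\bar\pi_\theta)+\ln2\big).$$
With $\epsilon:=a^2/\ell^2$, we obtain
$$\begin{aligned}|\mathsf{KL}(\mu\|\pi_\theta)-\mathsf{KL}(\mu\|\bar\pi_\theta)|&\le\epsilon\,\big(1+\mathsf{KL}(\mu\|\bar\pi_\theta)\big),\\ \mathsf{FI}(\mu\|\bar\pi_\theta)&\le2\,\mathsf{FI}(\mu\|\pi_\theta)+\epsilon\,\big(1+\mathsf{KL}(\mu\|\bar\pi_\theta)\big).\end{aligned}\tag{B.1}$$
By symmetry, $\mathsf{KL}(\mu_0\|\bar\pi_\theta)=\ln\mathbb E_{\mu_0}e^{-aS_\theta}\le a^2\ell$. The bound on the initial divergence follows from (B.1).

The product $\bar\pi_\theta$ satisfies an LSI with constant $e/\rho$, and $\epsilon/\rho\le1/\ell$. So (B.1) gives the defective inequality
$$\mathsf{KL}(\mu\|\pi_\theta)\le(C/\rho)\,\mathsf{FI}(\mu\|\pi_\theta)+\tfrac14 .$$
If a function $f$ vanishes on a set of measure at least $\frac12$, then $\operatorname{Ent}(f^2)\ge\ln2\int f^2$. Since $\ln2>\frac14$, this gives $\int f^2\lesssim\rho^{-1}\int|\nabla f|^2$. Applying this to the positive and negative parts of a function minus its median proves a Poincaré inequality with constant $O(1/\rho)$. By Rothaus's tightening argument [BGL14, Proposition 5.1.3], the defective inequality and the Poincaré inequality together imply an LSI with constant $O(1/\rho)$. ∎

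### B.2 Accurate samples correlate with the hidden signs

We claim that either accuracy guarantee in (ii) implies
$$\mathbb E_\mu\Phi(S_\theta)\le-c_1a\ell.\tag{B.2}$$
Here $c_1>0$ is universal, $\Phi$ is an odd $1$-Lipschitz function independent of $\theta$, and $c_0$ is taken small.

Suppose first that $\mathsf{KL}(\mu\|\pi_\theta)\le c_0a^2\ell$, and let $\Phi$ be the identity. Since $\nu_0(\varphi^2)\ge\frac12$, for $s=\pm1$ we have
$$s\,\nu_s(\varphi)=-\frac{\nu_0(\varphi\sinh a\varphi)}{\nu_0(\cosh a\varphi)}\le-\frac a4 .$$
By (B.1), $\mathsf{KL}(\mu\|\bar\pi_\theta)\le4c_0a^2\ell$. Hoeffding's lemma and the Donsker–Varadhan inequality give
$$\mathbb E_\mu S_\theta\le-\frac{a\ell}8+2\sqrt{\ell\,\mathsf{KL}(\mu\|\bar\pi_\theta)}\le-\frac{a\ell}{16}.$$

Suppose next that $a^2\ell\le1$ and $\|\mu-\pi_\theta\|_{\rm TV}\le c_0a\sqrt\ell$. Let $\Phi$ be truncation to $[-\sqrt\ell,\sqrt\ell]$. Under $\mu_0$, the variable $S_\theta$ is symmetric, with second moment at least $\ell/4$ and fourth moment at most $12\ell^2$. The Paley–Zygmund inequality gives $\mathbb E_{\mu_0}[S_\theta\Phi(S_\theta)]\gtrsim\ell$. Therefore
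$$\mathbb E_{\bar\pi_\theta}\Phi(S_\theta)=-\frac{\mathbb E_{\mu_0}[\Phi(S_\theta)\sinh aS_\theta]}{\mathbb E_{\mu_0}\cosh aS_\theta}\le-c\,a\ell .$$
By (B.1) and Pinsker's inequality, $\|\pi_\theta-\bar\pi_\theta\|_{\rm TV}\le a$. Passing from $\bar\pi_\theta$ to $\mu$ thus costs at most $2\sqrt\ell\,(c_0a\sqrt\ell+a)$, and (B.2) follows.

### B.3 The oracles

At a query $x$, let $I:=\{i:|x_i|\le1\}$ if $\chi(x)>0$, and let $I:=\varnothing$ otherwise. Then $|I|\le2k$, and
$$\nabla V_\theta(x)=(U'(x_i))_{i\le d}+\sum_{i\in I}v_i+v_0,\qquad v_i:=a\theta_i\chi(x)\varphi'(x_i)e_i,\qquad v_0:=aS_\theta(x)\nabla\chi(x).$$
For regular $\theta$, we have $|v_i|\lesssim a$ and $|v_0|^2\lesssim a^2\ell^2/k$. For a large constant $C_1$, set
$$\tilde q:=\frac{C_1Aa^2}{\sigma^2},\qquad q:=1\wedge\tilde q,\qquad q':=1\wedge\ell\tilde q,\qquad q_0:=1\wedge\frac{C_1a^2\ell^2}{k\tau^2}.$$

At each query, draw fresh independent uniform variables $u_0,\dots,u_d$ on $[0,1]$. A coordinate $i\in I$ is *opened* if $u_i\le q$. Define the hidden set $\mathcal H$ as follows.

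- For the memoryless oracle, $\mathcal H$ is the set of $i\in I$ with $\theta_i\ne0$.
- For the oracle with memory, we also remove from $\mathcal H$ the coordinates opened at earlier queries.

Say that the query *overflows* if $|\mathcal H|>48C_*A$. Put $\bar q:=q'$ if it overflows, and $\bar q:=q$ otherwise. The oracle returns
$$g:=(U'(x_i))_{i\le d}+\sum_{i\in I\setminus\mathcal H}v_i+\sum_{i\in\mathcal H}\frac{\mathbf 1\{u_i\le\bar q\}}{\bar q}\,v_i+\frac{\mathbf 1\{u_0\le q_0\}}{q_0}\,v_0.\tag{B.3}$$

This estimate is conditionally unbiased. The sum over $\mathcal H$ has a diagonal covariance with entries $\lesssim a^2/\tilde q=\sigma^2/(C_1A)\le\tau^2/C_1$. Its trace is $\lesssim\sigma^2/C_1$ in both cases, using $|\mathcal H|\le2\ell$ for an overflow. The last term has variance $\lesssim\tau^2/C_1$. So Assumption 2 holds.

### B.4 Proof of Proposition 10(ii) and (iii)

Use the memoryless oracle if $a\le\rho$, and the oracle with memory otherwise. Draw the $\theta_i$ independently, with $\mathbb P(\theta_i=1)=\mathbb P(\theta_i=-1)=\ell/(2d)$.

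**1. An idealized run.** Run the algorithm against (B.3) with $\bar q$ always equal to $q$ and with the last term deleted. These answers depend on $\theta$ only through opened coordinates. Hence, given the algorithm's randomness, the uniform variables so far and the opened values, the unopened $\theta_i$ remain independent with their prior law.

Let $O$ be the final number of opened coordinates with $\theta_i\ne0$. It is stochastically dominated by a binomial variable with mean at most
$$2kNq\ell/d\le4C_*N\tilde qA\le4C_*C_1c_0\,a\ell .$$
For small $c_0$, this mean is at most $\min\{1,c_1/4\}\,a\ell$. Let $X^{\rm id}$ be the output. The unopened part of $S_\theta(X^{\rm id})$ is conditionally symmetric, and the opened part has absolute value at most $O$. Since $\Phi$ is odd and $1$-Lipschitz,
$$\mathbb E\,\Phi(S_\theta(X^{\rm id}))\ge-\mathbb EO\ge-c_1a\ell/4.\tag{B.4}$$

**2. Overflows are rare.** At each query of the idealized run, the number of unopened $i\in I$ with $\theta_i\neq0$ is dominated by a binomial variable with mean at most $4C_*A$. It exceeds $24C_*A$ with probability at most $e^{-A}$.

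For the oracle with memory, this number is $|\mathcal H|$. For the memoryless oracle, $|\mathcal H|$ is larger by at most $O$. In that case $a\ell\le A$, so also $\mathbb P(O>24C_*A)\le e^{-A}$. Each query therefore overflows with probability at most $2e^{-A}$.

**3. Coupling with the real run.** For regular $\theta$, run both experiments with the same randomness. They can first differ only at a query where either $u_0\le q_0$, or the query overflows and $u_i\le q'$ for some $i\in\mathcal H$. The uniform variables are independent of whether the current query overflows. So the probability that $\theta$ is regular and the runs differ is at most
$$Nq_0+N\cdot2e^{-A}\cdot2\ell q'\lesssim\frac{a\ell^3}k+\ell^3e^{-A}\lesssim\frac a\ell .$$
Here we used $\sigma^2/\tau^2\le A$, $1/\rho\le\ell$ and $A\ge C_0\ln(\ell/a)$.

Chernoff's bound shows that $\theta$ is irregular with probability at most $2e^{-\ell/8}$. By the Cauchy–Schwarz inequality,
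$$\mathbb E[\|\theta\|_0;\ \theta\text{ irregular}]\le2\ell e^{-\ell/16}\lesssim a .$$
Since $|\Phi(S_\theta)|\le\|\theta\|_0$, it follows from (B.4) that the real output $X$ satisfies
$$\mathbb E[\Phi(S_\theta(X));\ \theta\text{ regular}]\ge-c_1a\ell/4-Ca>-c_1a\ell/2 .$$
If (B.2) held for every regular $\theta$, the left side would be at most $-c_1a\ell/2$. This contradiction proves (ii) and (iii). ∎

### B.5 Proofs of Theorems 2 and 4(b)

Choose $n$, $\lambda$ and $K$ as follows.

| | $n$ | $\lambda$ | $K$ |
|---|---|---|---|
| Theorem 2 | $K_0L/\varepsilon$ | $L(1+K_0)/\varepsilon$ | $K_0/2$ |
| Theorem 4(b) | $\kappa$ | $\kappa/\delta$ | $\delta^2/c_0^2$ |

In both cases $n$ is large and $\lambda\ge n$. In the second case, $K\le\frac12$ because $\delta\le c$. Rescale so that $L=C_0\ln n$, let $r:=\sigma^2/\tau^2$, and set
$$\rho:=\frac{C_0^2}{c_0}\,\frac{\ln n}n,\qquad A:=C_2\,r\ln\lambda,\qquad\ell:=\frac A\rho,\qquad a:=\sqrt{K/\ell}.$$
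Take $C_2$ large, and then take the lower bound on $n$ large. We get $\rho\le c_0$, $a\le\frac12$ and $\ell/a\le(r\lambda)^6$. So Proposition 10 applies when $d\ge(r\lambda)^{30}$, and its targets are $L$-smooth.

For Theorem 2, the initial divergence is at most $2K=K_0$. By the LSI in (i), a guarantee $\mathsf{FI}(\mu\|\pi)\le\varepsilon$ implies
$$\mathsf{KL}(\mu\|\pi)\le\frac{C_0\varepsilon}{2\rho}=c_0a^2\ell .$$
For Theorem 4(b), the initial divergence is at most $1$, the LSI constant is at most $C_0/\rho\le\kappa/L$, and $\delta=c_0a\sqrt\ell$. In both cases, part (ii) gives
$$N>\frac{c_0\sigma^2}{a\rho A}=\frac{c_0\sigma^2}{\rho^{3/2}\sqrt{AK}}\gtrsim\frac{\sigma\tau}L\cdot\frac{n^{3/2}}{\sqrt K\,\ln\lambda}.$$
The right side is invariant under rescaling, and substituting $n$ and $K$ gives the two stated bounds.

Finally, $a\le\rho$ is equivalent to $K\le\rho A$. For $C_2$ large, this follows from $r\ge K_0^2L/\varepsilon$ in Theorem 2, and from $r\ge\kappa\delta^2$ in Theorem 4(b). Part (iii) then supplies memoryless oracles. ∎
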